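\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Hy}{\mathcal H}
\newcommand{\LX}{\mathcal L(X)}
\newcommand{\ii}{\mathrm i}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\BIP}{\mathrm{BIP}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title{A short proof that generalized diffusion operators\\
generate analytic semigroups in $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

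\begin{document}
\maketitle

\begin{abstract}
Labbas, Maingot and Thorel proved that five fourth order operators with an
operator coefficient generate analytic semigroups on $L^p(a,b;X)$, where $X$ is
a UMD space. We deduce their theorem from an elementary estimate for a scalar
Green function, integrated along a path which moves with the spectral
parameter. The five cases are treated together, without square roots of
operators, auxiliary semigroups or interpolation spaces. One of the original
assumptions turns out to be unnecessary.
\end{abstract}

\section{Introduction}

This note concerns five operators which come from the generalized diffusion
equation
\begin{equation}\label{pde}
\partial_t v=-\Delta^2v+k\Delta v+f\quad\text{in }(0,T]\times\Omega,\qquad
v=\Delta v=0\quad\text{on }(0,T]\times(a,b)\times\partial\omega .
\end{equation}
Here $k\in\RR$, and $\Omega=(a,b)\times\omega$ is a bounded cylinder with a
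smooth section $\omega\subset\RR^{n-1}$. For the role of this equation in
population dynamics, see \cite{CM} and \cite{LMMT}.

Fix $p\in(1,+\infty)$ and replace the Dirichlet Laplacian of $\omega$ by a
closed operator $A$ in a complex Banach space $X$. We set
$$\D=\left\{u\in W^{4,p}(a,b;X)\cap L^p(a,b;D(A^2)):
u''\in L^p(a,b;D(A))\right\}$$
and define, for $i=1,\dots,5$, an operator in $L^p(a,b;X)$ by
$$\left\{\begin{array}{rcl}
D(\A_i)&=&\{u\in\D: u\text{ satisfies (BC$i$) at $a$ and at $b$}\},\\[2pt]
\A_iu&=&-u^{(4)}-(2A-kI)u''-(A^2-kA)u,
\end{array}\right.$$
the boundary conditions being
\begin{align}
u&=0,& u''&=0,\tag{BC1}\\
u'&=0,& u''+Au&=0,\tag{BC2}\\
u&=0,& u'&=0,\tag{BC3}\\
u'&=0,& u''&=0,\tag{BC4}\\
u&=0,& u''+Au&=0.\tag{BC5}
\end{align}
Since $\A_5=\A_1$, we take $i\le4$ in the proofs.

The main theorem of Labbas, Maingot and Thorel (\cite{LMT}, Theorem 4.2) states
that $\A_i$ generates an analytic $C_0$-semigroup if $X$ is a UMD space, $-A$ is
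invertible and has bounded imaginary powers of angle $\theta_A<\pi/4$, and
$[k,+\infty)\subset\rho(A)$. Their proof factorizes the resolvent equation and
solves it with the semigroups generated by two square roots which depend on the
spectral parameter. It needs a theory of nonhomogeneous problems in
interpolation spaces, built on \cite{LMMT}, a regularity theorem for differences
of semigroups, the inversion of operator determinants, and separate formulas and
estimates for the various boundary conditions. We know of no other proof; the
later paper \cite{thorel} takes the results of \cite{LMT} as its starting point.
Related fourth order problems with a parameter are studied in \cite{FY}.

We prove this theorem for every $k\in\RR$, without the last assumption. We
replace $-A$ by a complex number $z$, solve the scalar problem, and integrate
its Green function against $(z+A)^{-1}$. The only determinant to be considered
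is then that of a complex $4\times4$ matrix, and it need not be computed. The
main point is to move the vertex of the path to the left by
$\varepsilon|\lambda|^{1/2}$, where $\lambda$ is the spectral parameter. On a
fixed path, direct estimation loses a factor $\log|\lambda|$. On the moving
path, it gives the resolvent bound. Apart from sectoriality and the density of
$D(A)$, the assumptions on $X$ and $A$ serve only for one classical second order
inequality on $\RR$, which involves no parameter and no boundary condition.

The tools are not new. Dunford integrals of scalar resolvents go back to Da
Prato and Grisvard \cite{DPG}, and the Dunford calculus is applied to a fourth
order problem in \cite{FLLMS}. Dore and Venni \cite{DV2} replace tangential
derivatives by complex parameters in a half-space. Scaling followed by
compactness is the usual method for elliptic problems with a parameter, see
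\cite{AV}. The domination of a boundary correction by Hilbert's kernel is used
in \cite{DHP}. No result of \cite{LMT} or \cite{LMMT} is used below.

Section~\ref{s2} collects the classical facts that we need. Section~\ref{s3}
treats the scalar problem. In section~\ref{s4}, we prove the generation theorem
and discuss the angle of sectoriality. Section~\ref{s5} returns to \eqref{pde}.

\section{Definitions and prerequisites}\label{s2}

\subsection{Sectorial operators and bounded imaginary powers}

We write $S_\alpha=\{z\ne0:|\arg z|<\alpha\}$ for $0<\alpha<\pi$, and
$S_0=(0,+\infty)$. The letters $c$ and $C$ stand for positive constants which may
change from line to line.

\begin{Def}
The space $X$ is UMD if the Hilbert transform is bounded on $L^q(\RR;X)$ for
$1<q<+\infty$.
\end{Def}

\begin{Def}
Let $\theta\in[0,\pi)$. A closed operator $B$ belongs to $\Sect(\theta)$ if
$\sigma(B)\subset\overline{S_\theta}$ and $z(z-B)^{-1}$ is bounded outside
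$\overline{S_\alpha}$ for each $\alpha\in(\theta,\pi)$. It belongs to
$\BIP(X,\theta)$ if it is sectorial and injective, has dense domain and range,
and satisfies $\|B^{\ii\tau}\|\le Ce^{\theta|\tau|}$ for $\tau\in\RR$.
\end{Def}

One has $\BIP(X,\theta)\subset\Sect(\theta)$, see \cite{PS}, Theorem 2. If
$B\in\Sect(\theta)$ is densely defined and $\theta<\pi/2$, then $-B$ generates a
bounded analytic $C_0$-semigroup, see \cite{EN}, Theorem II.4.6.

\subsection{Prerequisites}

\begin{Lem}[\cite{DV}, \cite{PS}]\label{LemDV}
Let $X$ be UMD and $B\in\BIP(X,\theta)$ with $\theta<\pi$. Then
$$\|w''\|_p+\|Bw\|_p\le C\|Bw-w''\|_p,\qquad
w\in W^{2,p}(\RR;X)\cap L^p(\RR;D(B)).$$
\end{Lem}

This is a case of the Dore--Venni theorem (\cite{PS}, Theorem 4): two resolvent
commuting BIP operators in a UMD space, whose angles have a sum less than $\pi$,
satisfy $\|T_1w\|+\|T_2w\|\le C\|T_1w+T_2w\|$ on $D(T_1)\cap D(T_2)$. It is
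applied in $L^p(\RR;X)$ to $B$ and to $-d^2/dx^2$, which is BIP of every positive
angle by the vector-valued Mikhlin theorem \cite{Z}.

\begin{Lem}[\cite{HLP}]\label{LemH}
Let $d(x)=\min(x-a,b-x)$. The kernel $1/(d(x)+d(y))$ defines a bounded operator
on $L^p(a,b)$.
\end{Lem}

After cutting $(a,b)$ at its midpoint, this is Hilbert's inequality, that is,
the boundedness on $L^p(0,+\infty)$ of the operator with kernel $1/(x+y)$, see
\cite{HLP}, Theorem 316.

Finally, let $B\in\Sect(\theta)$ and $\theta<\psi<\pi/2$. Let $\Sigma$ be a real
translate of $S_\psi$ which contains $\sigma(B)$, and $\Gamma$ its positively
oriented boundary. If $F$ is holomorphic near $\overline\Sigma$ and is
$O(|z|^{-1/2})$ at infinity in $\overline\Sigma$, the Dunford integral
\begin{equation}\label{dunford}
F(B)=\frac1{2\pi\ii}\int_\Gamma F(z)(z-B)^{-1}\,dz
\end{equation}
converges absolutely in $\LX$ and commutes with $B$.

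\begin{Lem}\label{LemD}\hfill
\begin{enumerate}
\item If $zF(z)$ is also $O(|z|^{-1/2})$, then $F(B)X\subset D(B)$ and
$BF(B)=(zF)(B)$.
\item If $q$ is a nonconstant polynomial with no zero in $\overline\Sigma$, then
$(1/q)(B)=q(B)^{-1}$.
\end{enumerate}
\end{Lem}

The first statement follows from $B(z-B)^{-1}=z(z-B)^{-1}-I$ and
$\int_\Gamma F(z)\,dz=0$. The second one is the residue theorem in the
complement of $\Sigma$.

\section{Scalar fourth order problem}\label{s3}

\subsection{Assumptions and main result}

For $z,\lambda\in\CC$, consider the differential operator and its symbol
$$P_z=(z-\partial_x^2)(z+k-\partial_x^2)+\lambda,\qquad
q_z(\xi)=(z+\xi^2)(z+k+\xi^2)+\lambda .$$
When $q_z$ has no real zero, $P_z$ has the fundamental solution
$$g_z(x)=\frac1{2\pi}\int_\RR\frac{e^{\ii x\xi}}{q_z(\xi)}\,d\xi ,$$
which is even and of class $C^2$. According as $i=1,2,3$ or $4$, let $\beta_zu$
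be the list of the values, at the endpoints of the interval, of
$$(u,u''),\qquad(u',u''-zu),\qquad(u,u')\qquad\text{or}\qquad(u',u'').$$
On $(a,b)$ this list has four entries. We denote their orders of differentiation
by $m_1,\dots,m_4$.

We fix three real numbers $\psi$, $\varphi$, $s$ such that
\begin{equation}\label{param}
0<\psi<\pi/2,\qquad 0<\varphi<\pi-2\psi,\qquad s>\max(0,-k),
\end{equation}
and we set, for some $\varepsilon\in(0,1]$ to be chosen,
$$\Sigma_\lambda=s-\varepsilon|\lambda|^{1/2}+S_\psi,\qquad
\kappa=\left(|z|+|\lambda|^{1/2}\right)^{1/2}.$$
Note that $\kappa^2\ge s$ for $z\in\overline{\Sigma_\lambda}$.

\begin{Th}\label{ThScal}
There exist $\varepsilon\in(0,1]$ and $c,C>0$ such that the following holds for
all $\lambda\in\overline{S_\varphi}$, $z\in\overline{\Sigma_\lambda}$ and
$0\le j\le4$.
\begin{enumerate}
\item The symbol $q_z$ has no real zero, and
\begin{equation}\label{estg}
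|g_z^{(j)}(x)|\le C\kappa^{j-3}e^{-c\kappa|x|},\qquad x\neq0 .
\end{equation}
\item For each $\gamma\in\CC^4$, the problem $P_zh=0$, $\beta_zh=\gamma$ has a
unique solution on $[a,b]$, and
\begin{equation}\label{estP}
|h^{(j)}(x)|\le C\kappa^je^{-c\kappa d(x)}\sum_{n=1}^4\kappa^{-m_n}|\gamma_n| .
\end{equation}
\end{enumerate}
Moreover, $g_z^{(j)}(x)$ and $h^{(j)}(x)$ are holomorphic in $z$ near
$\overline{\Sigma_\lambda}$.
\end{Th}

\subsection{A preliminary result}

The following lemma, in which $k$ is any real number, contains all the spectral
information about the four boundary conditions.

\begin{Lem}\label{LemE}
Let $z,z+k\in\overline{S_\psi}$ and $\lambda\in\overline{S_\varphi}$, with
$z(z+k)$ and $\lambda$ not both zero. Then $q_z$ has no real zero. If $J$ is a
bounded interval or a half-line, and $u\in H^4(J)$ satisfies $P_zu=0$ and
$\beta_zu=0$ at the finite endpoints of $J$, then $u=0$.
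\end{Lem}

\begin{proof}
By conjugation, we may assume that $\operatorname{Im}z\ge0$. The cone
$Q=\{\zeta\ne0:0\le\arg\zeta\le2\psi\}$ is stable under addition and does not
meet $-\overline{S_\varphi}$. For real $\xi$, the product
$(z+\xi^2)(z+k+\xi^2)$ lies in $Q$, unless $\xi=0=z(z+k)$, in which case
$\lambda\neq0$. Hence $q_z(\xi)\ne0$.

It is now enough to show that $u''=0$, since the equation then reads
$q_z(0)u=0$. The norms below are those of $L^2(J)$.

If $i=1$ or $3$, we multiply the equation by $\bar u$ and integrate by parts:
$$\|u''\|^2+(2z+k)\|u'\|^2+z(z+k)\|u\|^2=-\lambda\|u\|^2 .$$
If $u''\ne0$, the left side lies in $Q$, which is impossible.

If $i=4$, then $u'$ belongs to $H^4(J)$ by the equation, and solves the problem
with $i=3$. So $u'=0$.

If $i=2$, then $w=zu-u''$ vanishes at the endpoints and $(z+k)w-w''=-\lambda u$.
Therefore
$$(z+k)\|w\|^2+\|w'\|^2=-\lambda\int_Ju\bar w,\qquad
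\int_Ju\bar w=\bar z\|u\|^2+\|u'\|^2 .$$
If $w\ne0$, then $w'\neq0$, and $-\lambda$ is a quotient of two nonzero elements
of $\overline{S_\psi}$. This contradicts $\varphi<\pi-2\psi$. So $w=0$, and the
real part of the second identity gives $u'=0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThScal}}

Put $t=1/\kappa$ and $\ell=b-a$. The substitution $x\mapsto a+tx$ replaces $z$,
$\lambda$, $k$, $\gamma_n$ and $(a,b)$ by $t^2z$, $t^4\lambda$, $t^2k$,
$t^{m_n}\gamma_n$ and $(0,\ell/t)$. The new fundamental solution is
$g(x)=t^{-3}g_z(tx)$. It is thus enough to prove statements 1 and 2 with
$\kappa=1$, for the coefficient $t^2k$ and the interval $(0,\ell/t)$, uniformly
over the points with $t>0$ of
$$K_\varepsilon=\left\{(z,\lambda,t):\ t\ge0,\ \
\lambda\in\overline{S_\varphi},\ \
z\in st^2-\varepsilon|\lambda|^{1/2}+\overline{S_\psi},\ \
|z|+|\lambda|^{1/2}=1\right\}.$$
For $0\le\varepsilon\le1$ these sets are compact, since $st^2\le1$ on them. They
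decrease to $K_0$ as $\varepsilon\downarrow0$. By \eqref{param}, the assumptions
of Lemma~\ref{LemE}, with $t^2k$ in place of $k$, hold at every point of $K_0$.

Let $V\supset K_0$ be the open subset of $\CC^2\times[0,+\infty)$ where the
rescaled symbol $q$ has no real zero. On $V$, the residue theorem gives
\begin{equation}\label{res}
g(x)=\frac1{2\pi}\oint\frac{e^{\ii x\xi}}{q(\xi)}\,d\xi,\qquad x\ge0,
\end{equation}
where the contour lies in $\{\operatorname{Im}\xi>0\}$ and surrounds the zeros
of $q$ in that half-plane. Locally in $V$, the contour can be kept fixed. Hence
the $g^{(j)}(x)$, $x\ge0$, $j\le4$, are jointly continuous in $x$ and the
parameters, and are bounded by $Ce^{-cx}$ uniformly on compact subsets of $V$.
Derivatives at $0$ are taken from the right.

The functions $g$ and $g'$ are linearly independent on $[0,+\infty)$. Indeed,
$g$ is nonzero, tends to $0$ and satisfies $g'(0)=0$, so it is not a multiple of
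an exponential. For $t>0$, it follows that
\begin{equation}\label{basis}
g(x),\qquad g'(x),\qquad g(\ell/t-x),\qquad g'(\ell/t-x)
\end{equation}
form a basis of solutions on $[0,\ell/t]$, because the exponents occurring in
the first pair have negative real part and those in the second pair have
positive real part.

Let $N(z,\lambda,t)$ be the $4\times4$ matrix of the boundary values of this
basis. Its two diagonal $2\times2$ blocks involve only $z$ and the $g^{(j)}(0)$.
The other two blocks are $O(e^{-c\ell/t})$, locally uniformly. So $N$ extends
continuously to the whole of $V$, and is block diagonal for $t=0$.

By Lemma~\ref{LemE}, $N$ is invertible on $K_0$. For $t>0$, we apply the lemma
on $(0,\ell/t)$. For $t=0$, we apply it to the combinations of $g(x),g'(x)$ on
$(0,+\infty)$, and to those of $g(-x),g'(-x)$ on $(-\infty,0)$. The open subset
of $V$ where $\det N\ne0$ thus contains $K_0$. By compactness, it contains some
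$K_\varepsilon$ with $\varepsilon>0$, and $N^{-1}$ is bounded on
$K_\varepsilon$. Since $h$ has coordinates $N^{-1}\gamma$ in the basis
\eqref{basis}, statements 1 and 2 follow.

Holomorphy in $z$ follows from \eqref{res} and Cramer's rule, written in the
original variables. \qed

\subsection{Representation formula}

Let $\lambda$ and $z$ be as in Theorem~\ref{ThScal}. For $y\in(a,b)$, let
$h_z(\cdot,y)$ be the solution of $P_zh=0$, $\beta_zh=\beta_z[g_z(\cdot-y)]$. By
\eqref{estg} and $|z|\le\kappa^2$, these boundary data satisfy
$\kappa^{-m_n}|\gamma_n|\le C\kappa^{-3}e^{-c\kappa d(y)}$. So \eqref{estP}
gives
\begin{equation}\label{esth}
|\partial_x^jh_z(x,y)|\le C\kappa^{j-3}e^{-c\kappa(d(x)+d(y))},\qquad0\le j\le4 .
\end{equation}
The Green function is $G_z(x,y)=g_z(x-y)-h_z(x,y)$. It is holomorphic in $z$ and
satisfies $\beta_zG_z(\cdot,y)=0$. For $F\in L^p(a,b)$, the unique solution in
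$W^{4,p}(a,b)$ of $P_zW=F$, $\beta_zW=\gamma$ is
\begin{equation}\label{green}
W(x)=\int_a^bG_z(x,y)F(y)\,dy+h(x),
\end{equation}
with $h$ as in Theorem~\ref{ThScal}. In particular,
$|W(x)|\le C(\kappa^{-3}\|F\|_1+|\gamma|)$.

\section{Back to the abstract problem}\label{s4}

\subsection{Assumptions and main results}

Throughout this section, $k$ is any real number, $i\in\{1,\dots,5\}$, and
\begin{center}
\begin{tabular}{ll}
$(\Hy_1)$& $X$ is a UMD space,\\[2pt]
$(\Hy_2)$& $0\in\rho(A)$,\\[2pt]
$(\Hy_3)$& $-A\in\BIP(X,\theta_A)$ with $0\le\theta_A<\pi/2$.
\end{tabular}
\end{center}
Sharper conclusions hold under the optional condition
$$(\Hy_4')\quad\sigma(kI-A)\subset\overline{S_{\theta_A}}\setminus\{0\}.$$
It is automatic when $k\ge0$. When $\sigma(A)$ is real, it is the assumption
$[k,+\infty)\subset\rho(A)$ of \cite{LMT}.

\begin{Prop}\label{PropRes}
Let $0<\varphi<\pi-2\theta_A$. There exist $R\ge0$ and $C>0$ such that every
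$\lambda\in\overline{S_\varphi}$ with $|\lambda|\ge R$ belongs to $\rho(\A_i)$,
and
$$\left\|(\lambda I-\A_i)^{-1}\right\|_{\mathcal L(L^p(a,b;X))}
\le\frac C{1+|\lambda|}.$$
Under $(\Hy_4')$, one can take $R=0$.
\end{Prop}

\begin{Th}\label{ThMain}\hfill
\begin{enumerate}
\item If $\theta_A<\pi/4$, then $\A_i$ generates an analytic $C_0$-semigroup on
$L^p(a,b;X)$.
\item For every $\alpha\in(2\theta_A,\pi)$, there is $r\ge0$ such that
$-\A_i+rI\in\Sect(\alpha)$.
\item Under $(\Hy_4')$, $-\A_i+rI$ is invertible and belongs to
$\Sect(2\theta_A)$ for every $r\ge0$.
\end{enumerate}
\end{Th}

From now on, $B=-A$. Let $P_B$ and $\beta_B$ be obtained by writing $B$ for $z$
in $P_z$ and $\beta_z$. Then $\lambda I-\A_i$ is the restriction of $P_B$ to
$\{u\in\D:\beta_Bu=0\}$. Since $B$ is invertible, $\D$ is a Banach space for the
norm
$$\|u\|_\D=\|u^{(4)}\|_p+\|Bu''\|_p+\|B^2u\|_p ,$$
which controls $u$ in $W^{4,p}(a,b;X)$ and $Bu$ in $W^{2,p}(a,b;X)$. Hence
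$P_B:\D\to L^p(a,b;X)$ and $\beta_B:\D\to X^4$ are well defined and continuous.

\subsection{Proof of Proposition \ref{PropRes}}

\subsubsection{Choice of the path}

Choose $\psi>\theta_A$ and $s$ satisfying \eqref{param}, and let $\varepsilon$
be given by Theorem~\ref{ThScal}. We need $R\ge0$ such that
$\sigma(B)\subset\Sigma_R$. Since $\sigma(B)\subset S_\psi$, the value
$R=(s/\varepsilon)^2$ is always suitable. Under $(\Hy_4')$, the closed set
$\sigma(B)-\max(0,-k)$ lies in $\overline{S_{\theta_A}}\setminus\{0\}$, hence at
a positive distance from $\CC\setminus S_\psi$. In that case, we choose $s$ so
close to $\max(0,-k)$ that $\sigma(B)\subset s+S_\psi$, and we take $R=0$.

Let $\lambda\in\overline{S_\varphi}$ with $|\lambda|\ge R$, so that
$\Sigma_\lambda\supset\Sigma_R$. Since $B\in\Sect(\theta_A)$, we have
$\|(z-B)^{-1}\|\le C/(1+|z|)$ outside $\Sigma_R$. Outside $\Sigma_\lambda$, we
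also have $|z-s|\ge\varepsilon|\lambda|^{1/2}\sin\psi$, whence
$\kappa^2\le C(1+|z|)$. Therefore
\begin{equation}\label{estB}
\|(z-B)^{-1}\|\le C\kappa^{-2},\qquad z\notin\Sigma_\lambda .
\end{equation}
The boundary $\Gamma$ of $\Sigma_\lambda$ consists of the points
$z=s-\varepsilon|\lambda|^{1/2}+\tau e^{\pm\ii\psi}$, $\tau\ge0$. At such a
point $\tau\le s+\kappa^2\le2\kappa^2$, so
$\kappa^2\ge c(1+|\lambda|^{1/2}+\tau)$. Integrating in $\tau$, we get, for all
$\delta>0$,
\begin{equation}\label{int}
\int_\Gamma\frac{|dz|}{\kappa^6}\le\frac C{1+|\lambda|},\qquad
\int_\Gamma\frac{|dz|}{\kappa^4}\le C,\qquad
\int_\Gamma e^{-c\kappa\delta}\,\frac{|dz|}\kappa\le\frac C\delta .
\end{equation}
The constants in \eqref{estB} and \eqref{int} do not depend on $\lambda$.

\subsubsection{Uniqueness}

Let $u\in D(\A_i)$ satisfy $P_Bu=0$, and let $x^*\in X^*$. For $z\in\rho(B)$,
put $W_z=\langle(z-B)^{-1}u,x^*\rangle$. Since
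$P_z-P_B=(z+B+k-2\partial_x^2)(z-B)$, we have
$$P_zW_z=\langle(z+k)u+Bu-2u'',x^*\rangle,\qquad\beta_zW_z=\gamma ,$$
where $\gamma$ does not depend on $z$. Indeed, its entries are zero, except that
$W_z''-zW_z=-\langle u,x^*\rangle$ at $a$ and $b$ when $i=2$.

Fix $x\in[a,b]$. With these data, formula \eqref{green} defines a holomorphic
function of $z\in\Sigma_\lambda$, which is bounded because $\kappa^{-3}(1+|z|)$
is. By uniqueness for the scalar problem, it equals $W_z(x)$ on
$\Sigma_\lambda\cap\rho(B)$. As $\Sigma_\lambda\cup\rho(B)=\CC$, the function
$z\mapsto W_z(x)$ extends to an entire function. By \eqref{estB}, this extension
is bounded and tends to $0$ as $z\to-\infty$. It vanishes by Liouville's
theorem. Since $x$ and $x^*$ are arbitrary, $u=0$.

\subsubsection{Existence and norm estimates}

Let $f\in C_c^\infty((a,b);D(B^2))$, extended by zero to $\RR$. Let $g_B(x)$ and
$h_B(x,y)$ be the integrals \eqref{dunford} of $g_z(x)$ and $h_z(x,y)$ along
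$\Gamma$, and set
$$u=v-w,\qquad v=g_B*f,\qquad w(x)=\int_a^bh_B(x,y)f(y)\,dy .$$
We shall prove that, with $C$ independent of $\lambda$ and $f$,
\begin{equation}\label{goal}
P_Bu=f,\qquad\beta_Bu=0,\qquad(1+|\lambda|)\|u\|_p+\|u\|_\D\le C\|f\|_p .
\end{equation}

\emph{The term $v$.} In this step, norms are taken on $\RR$, and
$L=B-\partial_x^2$. By \eqref{estg}, the functions $g_z$, $g_z'$, $g_z''$ and
$zg_z$ are $O(\kappa^{-1})$ uniformly in $x$. So $g_B$ is of class $C^2$ and, by
Lemma~\ref{LemD}, $Lg_B$ is the Dunford integral of $zg_z-g_z''$. Estimate
\eqref{estg} also gives $\|g_z\|_1\le C\kappa^{-4}$ and
$\|zg_z-g_z''\|_1\le C\kappa^{-2}$. From \eqref{estB}, \eqref{int} and Young's
inequality, we obtain
\begin{equation}\label{estv}
(1+|\lambda|)\|v\|_p+\|Lv\|_p\le C\|f\|_p .
\end{equation}
For $m\le2$ and all $j$, the function $B^mv^{(j)}=g_B*B^mf^{(j)}$ lies in
$L^1\cap L^p$, and $P_Bv=g_B*P_Bf$. By Fubini's theorem and Lemma~\ref{LemD},
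the Fourier transform of $g_B$ is $q_B(\xi)^{-1}$. That of $P_Bf$ is
$q_B(\xi)\hat f(\xi)$. Hence $P_Bv=f$, that is, $L^2v=f-\lambda v-kLv$. We apply
Lemma~\ref{LemDV} to $v''$ and $Bv$, then to $Lv$, and we use \eqref{estv}:
$$\|v^{(4)}\|_p+\|Bv''\|_p+\|B^2v\|_p
\le C\left(\|(Lv)''\|_p+\|BLv\|_p\right)\le C\|L^2v\|_p\le C\|f\|_p .$$

\emph{The term $w$.} On the support of $f$, $d(y)$ has a positive lower bound.
By \eqref{esth}, the $\partial_x^jh_z(x,y)$ then decay faster than any power of
$|z|$, uniformly in $x$ and $y$. We may therefore differentiate under the
integrals and, by Lemma~\ref{LemD}, apply $B$ by multiplying $h_z$ by $z$. Thus
$w\in\D$, and $P_zh_z=0$ gives $P_Bw=0$. By \eqref{esth} again,
$$(1+|\lambda|)|h_z|+|\partial_x^4h_z|+|z\,\partial_x^2h_z|+|z^2h_z|
\le C\kappa\,e^{-c\kappa(d(x)+d(y))}.$$
By \eqref{estB} and \eqref{int}, the kernels which give $(1+|\lambda|)w$,
$w^{(4)}$, $Bw''$ and $B^2w$ thus have norm at most $C/(d(x)+d(y))$.
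Lemma~\ref{LemH} yields
$$(1+|\lambda|)\|w\|_p+\|w\|_\D\le C\|f\|_p .$$

\emph{The boundary conditions.} If $x$ is near $a$ or $b$, and $y$ is in the
support of $f$, then $|x-y|$ has a positive lower bound too. By \eqref{estg},
the same operations under the integrals are then allowed for $g_z(x-y)$. So
$\beta_zG_z(\cdot,y)=0$ gives $\beta_Bu=0$, and \eqref{goal} is proved.

The functions $f$ considered here are dense in $L^p(a,b;X)$, and $P_B$ and
$\beta_B$ are continuous on the Banach space $\D$. Hence, for every
$f\in L^p(a,b;X)$, there exists $u\in\D$ satisfying \eqref{goal}. Together with
uniqueness, this shows that $\lambda I-\A_i$ has a bounded inverse, of norm at
most $C/(1+|\lambda|)$. In particular, $\A_i$ is closed. \qed

\subsection{Proof of Theorem \ref{ThMain}}

Apply Proposition~\ref{PropRes} with $\varphi=\pi-\alpha$, and let
$r\ge R/\sin\varphi$. If $\mu\in\overline{S_\varphi}$, then $\lambda=\mu+r$
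belongs to $\overline{S_\varphi}$, with $|\lambda|\ge R$ and
$|\mu|\le r+|\lambda|$. So $\mu(\mu I+rI-\A_i)^{-1}$ is defined and bounded on
$\overline{S_\varphi}$, which proves statement 2. Under $(\Hy_4')$, this holds
for all $r\ge0$ and all $\alpha>2\theta_A$, which proves statement 3.

If $\theta_A<\pi/4$, we can take $\alpha<\pi/2$. The domain $D(\A_i)$ is dense,
as it contains $C_c^\infty((a,b);D(A^2))$. Hence $\A_i-rI$ generates an analytic
$C_0$-semigroup, and so does $\A_i$. \qed

\begin{Rem}
Proposition 4.1 of \cite{LMT} asserts, under $(\Hy_1)$--$(\Hy_3)$ and
$[k,+\infty)\subset\rho(A)$, that $-\A_i+rI\in\Sect(2\theta_A)$, with $r=k^2/4$
if $i=1,2,5$, and with $r$ large if $i=3,4$ and $\theta_A>0$. When $k\ge0$ or
$\sigma(A)\subset\RR$, statement 3 of Theorem~\ref{ThMain} gives this, and shows
that no shift is needed.

In general, however, the exact angle $2\theta_A$ cannot be reached. Take
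$X=\ell^2$ with its canonical basis $(e_n)_{n\ge1}$, $(a,b)=(0,\pi)$, $k<-2$, and
$Ae_n=-z_ne_n$, where $z_n=ne^{\ii\theta}$ and $0<\theta<\pi/2$. The four
assumptions just mentioned hold with $\theta_A=\theta$. The functions
$x\mapsto\sin(x)e_n$ and $x\mapsto e_n$ are eigenvectors of $-\A_1+rI$ and
$-\A_4+rI$ respectively, with eigenvalues
$$(z_n+1)(z_n+1+k)+r\qquad\text{and}\qquad z_n(z_n+k)+r .$$
Their arguments are $2\theta+m\,n^{-1}\sin\theta+O(n^{-2})$, with $m=|k+2|$ and
$m=|k|$ respectively. Whatever the real number $r$, these eigenvalues lie
outside $\overline{S_{2\theta}}$ for large $n$. So that proposition needs an
additional assumption such as $(\Hy_4')$, and the condition $\alpha>2\theta_A$ in
statement 2 is sharp. This does not affect the generation theorem.
\end{Rem}

\section{Application}\label{s5}

Let $X=L^p(\omega)$, and let $A$ be the Laplacian with domain
$W^{2,p}(\omega)\cap W_0^{1,p}(\omega)$. Then $X$ is UMD, and
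$\sigma(A)\subset(-\infty,-\mu_1]$, where $\mu_1>0$ is the first Dirichlet
eigenvalue of $\omega$. Moreover, $(\Hy_3)$ holds for every
$\theta_A\in(0,\pi/2)$, see \cite{PS2}, Theorem C.

By Theorem~\ref{ThMain}, the five realizations $\A_i$ of $-\Delta^2+k\Delta$
generate analytic $C_0$-semigroups on $L^p(\Omega)$, for every $k\in\RR$. If
$k>-\mu_1$, then $-\A_i$ is invertible and belongs to $\Sect(0)$, so these
semigroups decay exponentially.

Finally, let $k\in\RR$, $v_0\in D(\A_i)$ and $f\in C^\eta([0,T];L^p(\Omega))$
with $0<\eta<1$. By \cite{lunardi}, Theorem 4.3.1, problem \eqref{pde}, with
(BC$i$) on $\{a,b\}\times\omega$ and $v(0)=v_0$, has a unique solution
$$v\in C^1([0,T];L^p(\Omega))\cap C([0,T];D(\A_i)).$$

\end{document}
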